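\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,booktabs,hyperref}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\MT}[1]{\mathbf{MTSO}(#1)}
\newcommand{\OM}[1]{\Omega_0^\infty\mathbf{MTSO}(#1)}
\newcommand{\lra}{\longrightarrow}
\newcommand{\trf}{\mathrm{trf}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\hcoker}{/\!\!/}
\DeclareMathOperator*{\hocolim}{hocolim}

\title[Stable diffeomorphism groups of 4-manifolds]{The mod 2 homology of the stable diffeomorphism groups of non-spin 4-manifolds}
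\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Galatius and Randal-Williams, the diffeomorphism groups of a simply-connected non-spin 4-manifold, stabilised by connected sum with $S^2\times S^2$, have the homology of the infinite loop space $\OM{4}$. We calculate the mod 2 homology of this space, and of $\OM{3}$, by means of exact sequences of Hopf algebras. In dimension 4 the homology and cohomology rings are both polynomial. We give a formula for the number of generators in every degree, and tabulate it in degrees up to eight.
\end{abstract}
\maketitle

\section{Introduction}

Let $W$ be a closed, smooth, simply-connected 4-manifold which is not spin, such as $\CP^2$, and put
$$\mathcal{M}_\infty(W):=\hocolim_{g\to\infty} B\Diff\big(W\# g(S^2\times S^2),D^4\big).$$
The Gauss map $W\to BSO_4$ is 2-connected, so by Galatius and Randal-Williams \cite[Theorem 1.5]{GRW} there is a homology equivalence
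$$\mathcal{M}_\infty(W)\lra \OM{4}.$$
This is the 4-dimensional counterpart of the Madsen--Weiss theorem. It is a statement about the colimit, as homological stability fails in this dimension \cite{KL}.

The rational cohomology of $\OM{d}$ is freely generated by Miller--Morita--Mumford classes, but its torsion is much harder to find. For surfaces, the mod 2 homology was calculated by Galatius in the oriented and spin cases \cite{G,Gspin}, and by Randal-Williams in the non-orientable case \cite{RW}. Kashiwabara and Zare \cite{KZ} raise the problem in higher dimensions, and list these as the only known mod 2 calculations. They find large polynomial subalgebras for several structure groups, and show that the short exact sequences of \cite{G,RW} do not persist in general. To our knowledge the mod 2 homology of $\OM{d}$ has not been determined for any $d\geq 3$. We determine it for $d=3$ and $d=4$.

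Coefficients are $\bF_2$ throughout. We write $Q(Y_+)$ for $\Omega^\infty\Sigma^\infty Y_+$, and a subscript $0$ for the basepoint component. The maps $\omega$ and $\partial$ are recalled in Section \ref{Spectra}.

\begin{MainThm}\label{ThmA}
The sequence of Hopf algebras
$$\bF_2\to H_*(\OM{3})\overset{\omega_*}\lra H_*(Q_0(BSO_{3+}))\overset{\partial_*}\lra H_*(\OM{2})\to\bF_2$$
is exact, and it splits as a sequence of algebras.
\end{MainThm}

In the next dimension $\partial_*$ is no longer onto. Let $B$ be the universal cover of $\OM{3}$, whose fundamental group is $\bZ$.

\begin{MainThm}\label{ThmB}
There is an exact sequence of Hopf algebras
$$\bF_2\to J\to H_*(\OM{4})\overset{\omega_*}\lra H_*(Q_0(BSO_{4+}))\overset{\partial_*}\lra H_*(B)\to R\to\bF_2.$$
Here $R$ is primitively generated, and $J$ is polynomial, with one generator of degree $m-1$ for each element of a basis of the primitives of $R$ in degree $m$.
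\end{MainThm}

To count generators, put $d_n(t):=\prod_{i=0}^{n-1}(1-t^{2^n-2^i})^{-1}$ and
\begin{align*}
e_k(t)&:=\sum_{s\geq0}\Big(d_s(t)\prod_{i=2}^k(1-t^{2^si})^{-1}-1\Big),\\
\nu(t)&:=e_2(t)+1-\sum_{n\geq1}t^{2^n-2}d_n(t),\\
\zeta(t)&:=\sum_{n\geq2}\Big(\frac{t^{-2^{n-1}}d_{n-1}(t)}{1-t^{2^{n-1}}}-d_n(t)\sum_{i=0}^{n-1}t^{-2^i}-1\Big),\\
r(t)&:=e_4(t)-e_3(t)+\zeta(t).
\end{align*}

\begin{MainThm}\label{ThmC}
The homology and the cohomology of $\OM{4}$ are both polynomial algebras. In each case the number of generators of degree $m$ is the coefficient of $t^m$ in
$$r(t)-r(t^2)+t^{-1}\big(\zeta(t)-\nu(t)\big)-1.$$
In particular this describes the ring $H^*(\mathcal{M}_\infty(W);\bF_2)$ for every closed, smooth, simply-connected, non-spin 4-manifold $W$.
\end{MainThm}

The first few dimensions are as follows.

\begin{center}
\begin{tabular}{lcccccccc}
\toprule
Degree $i$ & 1&2&3&4&5&6&7&8\\ \midrule
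$\dim QH_i(\OM{3})$ & 1&1&2&0&3&3&4&3\\
$\dim H_i(\OM{3})$ & 1&2&4&5&10&17&26&42\\ \midrule
$\dim QH_i(\OM{4})$ & 3&3&4&5&6&7&9&9\\
$\dim H_i(\OM{4})$ & 3&9&23&56&126&275&574&1167\\ \bottomrule
\end{tabular}
\end{center}

The strategy is that of Randal-Williams \cite{RW}, who in turn builds on \cite{G}. One recognises $\omega\circ\partial$ as the transfer of a sphere bundle, restricts it to the diagonal matrices, where it becomes a sum of covering transfers, and feeds the result into the Eilenberg--Moore spectral sequence. In \cite{RW} the map $\partial_*$ is surjective, so the spectral sequence lies on one line. Here it has a large cokernel $R$, and two further arguments are needed.

The first, in Sections \ref{Transfer} and \ref{Cocycles}, measures $R$ by turning the transfer into a coboundary operator on modular invariants. The second, in Section \ref{Four}, rules out differentials. Araki--Kudo operations reduce that question to one family of characteristic classes, which we detect on an action of $(\bZ/2)^3$ on $\CP^2$. We do not treat dimensions $d\geq5$, spin 4-manifolds, or integral homology.

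\section{Recollections}

\subsection{The spectra $\MT{d}$}\label{Spectra}
The spectrum $\MT{d}$ is the Thom spectrum of minus the universal bundle over $BSO_d$. Its cohomology is $\bF_2[w_2,\dots,w_d]\cdot\tau$, where $|\tau|=-d$ and $Sq(\tau)=(1+w_2+\dots+w_d)^{-1}\tau$. By \cite[Proposition 3.1]{GMTW} there is a cofibre sequence
$$\MT{d}\overset{\omega}\lra\Sigma^\infty BSO_{d+}\overset{\partial}\lra\MT{d-1}.$$
On spectrum cohomology $\omega^*(c)=w_dc\,\tau$ and $\partial^*=0$, and the connecting map sets $w_d=0$. The composite $\trf_d:=\omega\circ\partial$ is the Becker--Gottlieb transfer of the bundle $S^{d-1}\to BSO_{d-1}\to BSO_d$; see \cite{KZ}, and compare \cite[Section 4]{RW}.

For a spectrum $\mathbf{X}$, write $\kappa:H^*(\mathbf{X})\to\tilde H^*(\Omega_0^\infty\mathbf{X})$ for the cohomology suspension. Its values are primitive. It commutes with Steenrod operations, so it kills $Sq^iy$ whenever $i>|y|$. On the base of a bundle of closed oriented $d$-manifolds, the class $\kappa(c\tau)$ of positive degree pulls back to the fibre integral of $c$, evaluated on the vertical tangent bundle.

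The space $\OM{2}$ is simply-connected, with $\pi_2\cong\bZ$. Its homology is given by the following theorem.

\begin{thm}[Galatius {\cite[Theorem 1.3]{G}}]\label{Galatius}
There is a short exact sequence of Hopf algebras
$$\bF_2\to H_*(\OM{2})\overset{\omega_*}\lra H_*(Q_0(BSO_{2+}))\lra H_*(\Omega_0Q(S^0))\to\bF_2.$$
\end{thm}

\subsection{Hopf algebras}
Our Hopf algebras are connected, commutative, cocommutative and of finite type, so they form an abelian category. We write $P$ for primitives, $Q$ for indecomposables, and $\Ver$ for the dual of the squaring map. The following facts are from \cite{MM}.

The functor $P$ is left exact. A decomposable primitive is a square, and $P\cong Q$ in odd degrees. A Hopf algebra is polynomial if and only if no non-zero primitive has square zero; so Hopf subalgebras and extensions of polynomial Hopf algebras are polynomial. It is exterior if and only if its dual is primitively generated.

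The Poincar\'e series of a Hopf algebra $A$ can be written uniquely as $\prod_{m\geq1}(1+t^m)^{a_m}$. We call $a(t)=\sum a_mt^m$ the \emph{size} of $A$. Size is additive in short exact sequences. Borel's structure theorem has these consequences.
\begin{enumerate}
\item[(H1)] We have $\dim Q_mA\leq a_m$, with equality for odd $m$. Equality holds for all $m$ if and only if $A$ is exterior.
\item[(H2)] If $A$ is polynomial, its generators are counted by $a(t)-a(t^2)$.
\item[(H3)] On exterior Hopf algebras, the functor $Q$ is exact and faithful.
\end{enumerate}

\subsection{The Eilenberg--Moore spectral sequence}\label{EM}
Let $F\overset{\omega}\to E\overset{\partial}\to B$ be a fibration of connected infinite loop spaces of finite type, with $B$ simply-connected. Let $K\subset H^*(B)$ be the Hopf kernel of $\partial^*$, and let $M:=H^*(E)\hcoker\partial^*$ be its Hopf cokernel. There is a convergent spectral sequence of Hopf algebras \cite{MS}
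$$E_2=M\otimes\mathrm{Tor}_K(\bF_2,\bF_2)\Longrightarrow H^*(F).$$
If $\partial_*$ is onto then $K=\bF_2$, and $H_*(F)$ is the Hopf kernel of $\partial_*$.

The maps $\tilde H^{m}(B)\to H^m(E,F)\leftarrow\tilde H^{m-1}(F)$ and their duals define mutually dual suspension homomorphisms
$$\sigma^*:\ker\partial^*\lra\operatorname{coker}\omega^*,\qquad\sigma_*:\ker\omega_*\lra\operatorname{coker}\partial_*,$$
where now kernels and cokernels are those of linear maps. The map $\sigma^*$ commutes with Steenrod operations and kills the decomposables of $K$. The class of $z\in QK\subset E_2^{-1,*}$ converges to $\sigma^*z$ \cite{Smith}. The map $\sigma_*$ commutes with Araki--Kudo operations \cite[Theorem 3.3]{May}.

\begin{lem}\label{Odd}
The map $\sigma^*$ is injective on $QK$ in odd degrees.
\end{lem}
\begin{proof}
In odd degrees $QK=PK$ injects into $PH^*(B)=QH^*(B)$. Restricting $\sigma^*z$ along $\Omega B\to F$ gives the usual loop suspension of $z$. For a simply-connected H-space, loop suspension is injective on indecomposables of odd degree \cite{Browder,Clark}.
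\end{proof}

\begin{lem}\label{Edge}
If $M$ is polynomial and $\pi_1(E)$ is finite, then $M\to H^*(F)$ is injective.
\end{lem}
\begin{proof}
We use two results of Lannes' theory \cite{Lannes,Schwartz}, in which $V$ ranges over elementary abelian 2-groups. First, a non-nilpotent element of an unstable algebra has non-zero image under some map of unstable algebras to $H^*(BV)$. Second, let $Y$ be connected and nilpotent, with finite fundamental group and cohomology of finite type. Then $[BV,Y]$ is in bijection with the set of unstable algebra maps $H^*(Y)\to H^*(BV)$.

So each $0\neq c\in M$ is non-zero under some map $M\to H^*(BV)$, and this map is induced by some $f:BV\to E$. The composite $\partial f$ is zero on reduced cohomology, hence null. Thus $f$ lifts to $F$, and $\omega^*c\neq0$.
\end{proof}

\subsection{Araki--Kudo operations and the length filtration}\label{Length}
Let $Y$ be a connected space of finite type, and put $V_s:=(\bZ/2)^s$. Let
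$$\rho_s:BV_s\times Y\lra Q(Y_+)$$
be the transfer of the covering $EV_s\times Y\to BV_s\times Y$, and let $\cR_s(Y)$ be its image on homology. If $\epsilon_i$ generates $H_i(BV_1)$, then $\rho_{1*}(\epsilon_i\otimes y)=\sum_jQ^{i+j}Sq^j_*y$ \cite{CLM}. Iterating this formula shows the following. If $L\subset H_*(Y)$ is closed under the $Sq^j_*$, then $\rho_{s*}(H_*(BV_s)\otimes L)$ is spanned by the classes $Q^Iy$ with $y\in L$ and $I$ of length $s$.

For a space $U$ of linear forms, define the Dickson invariants by
$$\prod_{u\in U}(T+u)=\sum_iq_i(U)T^{2^i},$$
and let $D(U)$ be the polynomial algebra on the $q_i(U)$ with $i<\dim U$. The dual of $\cR_s(Y)$ is the subalgebra
$$R_s(Y)=D(V_s^*)\cdot\St_s(H^*(Y))\subset H^*(BV_s\times Y),$$
which is free over $D(V_s^*)$ on the image of a basis of $H^*(Y)$ \cite{Mui,LZ}. Here $\St_s$ is the Steenrod total power. It is a ring homomorphism, given on classes of degree one by $\St_s(x)=\prod_{u\in V_s^*}(x+u)$.

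Let $\cR_s^+(Y)$ be the part of $\cR_s(Y)$ in positive degrees. For $x\in\cR^+_s(Y)$ put $\bar x:=x*[-2^s]$. Let $H^{(s)}\subset H_*(Q_0(Y_+))$ be the subalgebra generated by the $\bar x$ with $x\in\cR^+_{s'}(Y)$ and $s'\geq s$. This is an elementary substitute for the weight filtration used in \cite{KM}.

\begin{lem}\label{Filtration}
The $H^{(s)}$ form a decreasing filtration of $H_*(Q_0(Y_+))$ by Hopf subalgebras. It is finite in each degree and preserved by the $Sq^j_*$. The quotient $H^{(s)}\hcoker H^{(s+1)}$ is exterior, with indecomposables $\cR_s^+(Y)$. Moreover $Q^j$ maps $H^{(s)}$ into $H^{(s+1)}$, and induces the usual map $Q^j:\cR_s^+(Y)\to\cR_{s+1}^+(Y)$.
\end{lem}
\begin{proof}
Each $H^{(s)}$ is generated by images of maps of spaces, so it is closed under the coproduct and the $Sq^j_*$. The space $\cR_s^+(Y)$ vanishes below degree $2^{s-1}$, which gives finiteness.

By \cite{CLM}, $H_*(Q_0(Y_+))$ is polynomial on the classes $\overline{Q^Iy}$ of positive degree, where $y$ runs through a basis and $I$ is admissible of excess greater than $|y|$. A basis of $\cR_s^+(Y)$ is obtained by raising each generator of length $l\leq s$ to the power $2^{s-l}$. This gives the description of the quotient.

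Finally, $Q^j(x*[-2^s])=\sum_iQ^{j-i}x*Q^i[-2^s]$. The class $Q^i[-2^s]$ is the antipode of $Q^i[2^s]\in\cR_{s+1}(Y)$. So after translation, the terms with $i>0$ are decomposable in $H^{(s+1)}$.
\end{proof}

For any subquotient $A$ of $H_*(Q_0(Y_+))$, we write $A^{(s)}$ for the induced filtration and put $\gr^sA:=Q(A^{(s)}\hcoker A^{(s+1)})$. By (H3), $\gr^sA$ is a subquotient of $\cR_s^+(Y)$. The size of $A$ is the Poincar\'e series of $\bigoplus_s\gr^sA$.

\section{The map $\partial$ on homology}\label{Transfer}

Let $V$ be an $\bF_2$-vector space of dimension $n$. Put $S:=H^*(BV)$, $G:=GL(V)$ and $D:=S^G=D(V^*)$, and abbreviate $q_i:=q_i(V^*)$.

A \emph{$k$-frame} is a set of $k$ affinely independent points of $V$, taken up to translation. Thus a 2-frame $\{0,v\}$ is a non-zero vector, and a 3-frame $\{0,v,w\}$ is a plane. Let $C_k=C_k(V)$ be the $D$-module of $G$-equivariant functions from $k$-frames to $S$. Summing over faces defines maps $\delta:C_{k-1}\to C_k$ with $\delta\delta=0$. For example,
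$$\delta f(v,w)=f(v)+f(w)+f(v+w).$$

Let $W_k\subset SO_k$ be the group of diagonal matrices, and let $\chi_1,\dots,\chi_k$ be its coordinate characters. For $k\geq 2$, restriction embeds $H^*(BSO_k)$ in $H^*(BW_k)$. Think of $W_k$ as the group of even subsets of $\{1,\dots,k\}$. Then a $k$-frame is an embedding $W_k\subset V$, up to permuting coordinates, and its faces are the subgroups $\ker\chi_i$.

The group $G$ permutes the $k$-frames transitively. So $C_k$ is the ring of invariants of the stabiliser of the standard frame in $V=V_s\times W_k$, where $n=s+k-1$. For $k=3,4$ this stabiliser has order $|GL_s(\bF_2)|\,2^{s(k-1)}k!$. The generators $q_i(V_s^*)$ and $\St_s(w_j)$ of $R_s(BSO_k)$ form an invariant system of parameters, and the product of their degrees is this order. By \cite[Proposition 16]{Kemper} it follows that
$$C_k=R_s(BSO_k)\qquad(k=3,4).$$

For $k=2$ and $v\neq0$, put $U:=v^\perp\subset V^*$ and $\pi_v:=\prod_{u(v)=1}u$. The same argument shows that evaluation at $v$ identifies $C_2$ with $D(U)[\pi_v]$. Since $H^*(BSO_2)$ consists of the squares in $H^*(BW_2)$, we obtain only a subring:
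$$C_2':=D(U)[\pi_v^2]=R_{n-1}(BSO_2).$$

\begin{prop}\label{Formula}
For $k=3,4$, the map
$$\trf_{k*}:H_*(Q_0(BSO_{k+}))\lra H_*(Q_0(BSO_{k-1\,+}))$$
sends $H^{(s)}$ into $H^{(s+1)}$. The induced map $\cR_s^+(BSO_k)\to\cR_{s+1}^+(BSO_{k-1})$ is dual to $\delta:C_2'\to C_3$ when $k=3$, and to $\delta:C_3\to C_4$ when $k=4$.
\end{prop}
\begin{proof}
The map $BW_k\to BSO_k$ is onto in homology, so it is enough to evaluate $\trf_k\circ\rho_s$ on $BV_s\times BW_k$. Decompose $S^{k-1}$ as the boundary of the cross-polytope; this is a $W_k$-cell structure. By additivity of the transfer \cite[IV.2.10]{LMS}, the restriction of $\trf_k$ to $BW_k$ is an alternating sum over the orbits of cells. The term for an orbit with isotropy group $W'$ is the covering transfer to $BW'$, followed by the isotropy representation $BW'\to BSO_{k-1}$.

If $W'$ has index $2^c$, choose a splitting $W_k\cong V_c\times W'$. By transitivity of transfers, the composite of $\rho_s$ with this term is $\rho_{s+c}$, restricted to $BV_{s+c}\times BW'$. The vertices form $k$ orbits, with isotropy groups $\ker\chi_i$ of index 2. All other cells have isotropy of index at least 4, so they contribute only to $H^{(s+2)}$.

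A loop sum of maps induces the sum of the induced maps on indecomposables. The map on $\cR_s^+$ is therefore dual to the sum, over the faces $\ker\chi_i$, of the corresponding inclusions of $R_{s+1}(BSO_{k-1})$ into $S$. This sum is $\delta$.
\end{proof}

\section{Equivariant cocycles}\label{Cocycles}

This section is pure algebra. We study the submodules
$$N:=\delta(C_2')\ \subset\ Z:=\ker(\delta:C_3\to C_4).$$
Write $\nabla_v$ for the derivative of $S$ in the direction $v$, so that $\nabla_v^2=0$. For $p\in S$, let $dp$ be the additive function $v\mapsto\nabla_vp$. With $U=v^\perp$ we have
\begin{equation}\label{Dickson}
q_i=q_{i-1}(U)^2+\pi_vq_i(U),\qquad\nabla_v\pi_v=q_0(U),\qquad\nabla_vq_i=q_0(U)q_i(U),
\end{equation}
where $q_{-1}(U)=0$ and $q_{n-1}(U)=1$. Hence $C_2'$ consists of those $f\in C_2$ with $\nabla_vf(v)=0$ for all $v$. We also need the module
$$\hat C_2:=\pi_v^{-1}D(U)[\pi_v]$$
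of equivariant functions for which $\pi_vf(v)$ is a polynomial. We always put $f(0)=0$, so that $\delta f=0$ exactly when $f$ is additive.

We use three elementary facts about functions which need not be equivariant.
\begin{enumerate}
\item[(a)] A function $\varphi$ on planes with $\delta\varphi=0$ is of the form $\delta f$. Indeed, extended by zero on dependent pairs, $\varphi$ is a symmetric 2-cocycle on $V$ which vanishes on the diagonal. So it defines an extension of $\bF_2$-vector spaces, and this splits.
\item[(b)] Choose a basis $v_1,\dots,v_n$ of $V$, with dual basis $x_1,\dots,x_n$, and put $\nabla_i:=\nabla_{v_i}$. The complex $S[t_1,\dots,t_n]$ with differential $\sum t_i\nabla_i$ is exact in positive $t$-degree. This is clear for $n=1$, and the general case is a tensor product.
\item[(c)] The group $G$ acts freely on the complement of the hypersurface $q_0=0$. So there is a $\lambda\in S$ with $\sum_{g\in G}g\lambda=q_0^m$ for some $m$. Squaring, we may suppose that $\lambda$ is a square and $m$ is even. If $\delta f$ is equivariant, then the \emph{average} $f':=\sum_gg(\lambda f)$ is equivariant and $\delta f'=q_0^m\delta f$. The same holds with $d$ in place of $\delta$. Averaging preserves the condition $\nabla_vf(v)=0$.
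\end{enumerate}

Fix $0\neq x\in V^*$, and put $H:=\ker x$. The transvections $v\mapsto v+x(v)h$, for $h\in H$, act transitively on $V\setminus H$ and trivially on $S/(x)=H^*(BH)$. An equivariant function is divisible by $q_0$ if and only if all its values restrict to zero on $H$.

\subsection{Additive functions}
Put $\Omega:=\bigoplus_{i<n}D\,dq_i$. The first part of the next lemma goes back to M\`ui \cite{Mui}, and the second is a form of Cartier's criterion for exactness.

\begin{lem}\label{Additive}
The module of additive functions is $\Omega$ in $C_2$, is $q_0^{-1}\Omega$ in $\hat C_2$, and is $dD$ in $C_2'$.
\end{lem}
\begin{proof}
For $j<n$, let $\theta_j$ be the invariant derivation with $\theta_j(u)=u^{2^j}$ for $u\in V^*$. These are linearly independent over $S$. Apply $\theta_j$ to the identity $\sum_iq_iu^{2^i}=0$. The result is a polynomial in $u$ of degree less than $2^n$ which vanishes on $V^*$, so $\theta_j(q_i)=\delta_{ij}q_0$.

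Let $a\in C_2$ be additive, and regard it as an invariant 1-form. For $h\in H$ and $e\notin H$, the value $a(h)=a(e)+a(e+h)$ vanishes on $H$. As $\theta_j$ is tangent to $H$, the invariant $a(\theta_j)$ vanishes on $H$, so it equals $q_0a_j$ with $a_j\in D$. Then $a=\sum a_j\,dq_j$. This proves the first claim. The second follows, since $q_0\hat C_2\subset C_2$, and $dq_i/q_0\in\hat C_2$ by \eqref{Dickson}.

Now suppose also that $\nabla_va(v)=0$ for all $v$. A quadratic form over $S$ is determined by its values on $V$, so $\sum a(v_i)t_i$ is a cycle in the complex of (b). Thus $a=dp$ for some $p\in S$, and averaging gives $q_0^ma=dp'$ with $p'\in D$. Write $p'=\sum_Ip_I^2q_I$, where $p_I\in D$ and the $q_I$ are the square-free monomials in the $q_i$. The coefficient of $dq_i$ in $dp'$ is $\sum_{I\ni i}p_I^2q_{I\setminus i}$, and it is divisible by the square $q_0^m$. So $p_I^2$ is divisible by $q_0^m$ for each $I\neq\emptyset$, and $a\in dD$. The converse is clear.
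\end{proof}

\subsection{Cocycles}
We first note that $\delta(\hat C_2)\subset Z$. Let $f\in\hat C_2$, $h\in H$ and $e\notin H$. Then $f(h)$ has no pole along $H$. The functions $f(e)$ and $f(e+h)$ have at most simple poles there, with the same residue, as they differ by a transvection. So $\delta f$ has no pole along $H$, and hence has no poles at all.

Let $n\geq3$. If $x\in U$, restriction to $H$ sends $q_i(U)$ to $q_{i-1}(U/x)^2$ and $\St_s$ to the square of $\St_{s-1}$. If $x\notin U$, it carries $U$ isomorphically to a subspace of $H^*$. Applying this to the generators found in Section \ref{Transfer} gives three facts, where $h,h'\in H$ and $e\notin H$.
\begin{enumerate}
\item[(R1)] For $f\in\hat C_2(V)$ there is a $b\in\hat C_2(H)$ with $f(h)|_H=b(h)^2$, and every $b$ arises in this way.
\item[(R2)] For $\varphi\in C_3(V)$ there is a $\psi_\varphi\in C_3(H)$ with $\varphi(h,h')|_H=\psi_\varphi(h,h')^2$.
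\item[(R3)] The function $a_\varphi(h):=\varphi(h,e)|_H$ is independent of $e$ and lies in $C_2'(H)$. Indeed $\St_s(w_2)$ restricts to $\pi_h^2$, and $\St_s(w_3)$ restricts to zero.
\end{enumerate}
If $\delta\varphi\in q_0C_4$, then evaluating on the frames $\{0,h,h',e\}$ gives
\begin{equation}\label{Restrict}
\psi_\varphi^2=\delta a_\varphi.
\end{equation}

\begin{prop}\label{Main}
For $n\geq2$ we have $Z=\delta(\hat C_2)$. For $n\geq3$, multiplication by $q_0$ is injective on $C_4/\delta C_3$.
\end{prop}
\begin{proof}
If $n=2$ then $C_3=D$ and $\delta(1)=1$, so the first claim holds. Let $n\geq3$, and assume the first claim for $H$. We show that
\begin{equation}\label{Step}
\delta\varphi\in q_0C_4\quad\Longrightarrow\quad\varphi\in\delta(\hat C_2)+q_0C_3.
\end{equation}

By \eqref{Restrict}, $\psi_\varphi$ is a cocycle, so $\psi_\varphi=\delta b$ with $b\in\hat C_2(H)$. Lift $b$ to $f$ as in (R1), and subtract $\delta f$ from $\varphi$. We may then assume that $\psi_\varphi=0$. Now $a_\varphi$ is additive by \eqref{Restrict}, so $a_\varphi=dp$ for some $p\in D(H^*)$, by Lemma \ref{Additive}.

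Define $f\in\hat C_2(V)$ by
$$f(v):=q_0(U)\,p(U)/\pi_v,$$
where $p(U)$ is the same polynomial in the Dickson invariants of $U=v^\perp$. Then $f(h)|_H=0$, because $x$ divides $q_0(h^\perp)$. Since $\pi_e=\sum_iq_i(e^\perp)x^{2^i}$, the function $xf(e)$ is regular along $H$ and restricts to $p$. The transvection taking $e$ to $e+h$ acts as $1+x\nabla_h$ modulo $x^2$. Therefore $(f(e)+f(e+h))|_H=\nabla_hp$. So $\varphi+\delta f$ restricts to zero on $H$, which proves \eqref{Step}.

If $\varphi\in Z$, then \eqref{Step} gives $\varphi=\delta f+q_0\varphi'$ with $\varphi'\in Z$ of lower degree. The first claim follows by induction on the degree. If $q_0c=\delta\varphi$, then \eqref{Step} gives $c=\delta\varphi'$, which is the second claim.
\end{proof}

\begin{cor}\label{Squares}
Squaring is injective on $C_4/\delta C_3$, and is zero on $Z/N$.
\end{cor}
\begin{proof}
Suppose that $c^2=\delta\varphi$. Apply an $\bF_2$-linear left inverse of the squaring map of $S$ to both sides. This shows that $c$ is the coboundary of some function, perhaps not equivariant. Averaging gives $q_0^mc\in\delta C_3$, so $c\in\delta C_3$ by Proposition \ref{Main}.

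For the second claim we may call our vector space $H$, and regard it as a hyperplane in a larger space $V$. Write a given cocycle as $\psi=\delta b$ with $b\in\hat C_2(H)$, and lift $b$ to $f\in\hat C_2(V)$. Then \eqref{Restrict}, applied to $\varphi=\delta f$, says that $\psi^2=\delta a_\varphi\in N$.
\end{proof}

\begin{cor}\label{Series}
Summed over all $n\geq2$, the positive-degree parts of $N$ and $Z$ have Poincar\'e series $\nu(t)$ and $\zeta(t)$ respectively.
\end{cor}
\begin{proof}
By Proposition \ref{Main} and Lemma \ref{Additive}, $Z\cong\hat C_2/q_0^{-1}\Omega$. The generator $dq_i/q_0$ has degree $-2^i$, which gives $\zeta(t)$.

Similarly $N\cong C_2'/dD$, and this quotient vanishes for $n=1$. The kernel of $d$ on $D$ consists of the squares, so $dD$ has series $t^{-1}(d_n(t)-d_n(t^2))$. Since $d_n(t)=t^{2^n-1}d_n(t)+d_{n-1}(t^2)$, the sum of these series over $n\geq1$ telescopes to $\sum_{n\geq1}t^{2^n-2}d_n(t)$. Discarding degree zero gives $\nu(t)$.
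\end{proof}

\subsection{Detecting classes in $Z/N$}

\begin{lem}\label{Torsion}
Multiplication by $q_0^2$ is injective on $C_3/N$.
\end{lem}
\begin{proof}
Let $q_0^2\varphi=\delta a$ with $a\in C_2'$. Then $\varphi\in Z$, so $\varphi=\delta f$ with $f\in\hat C_2$. The function $\alpha:=a+q_0^2f$ lies in $C_2$ and is additive, so $\alpha=\sum a_i\,dq_i$ with $a_i\in D$.

We have $q_0^2f(v)\in q_0(U)^2D(U)[\pi_v]$. So by \eqref{Dickson},
$$\nabla_v\alpha(v)=q_0(U)^2\sum_{i,j}\frac{\partial a_i}{\partial q_j}\,q_i(U)q_j(U)$$
is divisible by $q_0(U)^3$. The double sum therefore vanishes on $H$ whenever $v\in H$. Write $a_i|_H=\bar a_i^2$ with $\bar a_i\in D(H^*)$, and put $\bar\alpha:=\sum_{i\geq1}\bar a_i\,dq_{i-1}(H^*)$. Taking the square root of the restricted double sum shows that $\nabla_v\bar\alpha(v)=0$ for all $v\in H$. By Lemma \ref{Additive}, $\bar\alpha=d\bar p$ for some $\bar p\in D(H^*)$.

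Obtain $p\in D$ from $\bar p$ by substituting $q_i$ for $q_{i-1}(H^*)$, and put $p':=p+q_0a_0$. Then $\alpha\equiv dp'$ modulo $q_0\Omega$. So $\alpha+dp'=q_0^2\beta$ for some additive $\beta\in\hat C_2$. The function $f+\beta=(a+dp')/q_0^2$ lies in $\hat C_2$, and its value at $v$ is killed by $\nabla_v$. It therefore involves only even powers of $\pi_v$, and lies in $C_2'$. Hence $\varphi=\delta(f+\beta)\in N$.
\end{proof}

\begin{prop}\label{Detect}
Let $z\in Z$ have degree $m\geq1$. Suppose that $Sq^{m-1}z\in N$, and that $\nabla_v\nabla_wz(v,w)=0$ for all independent $v,w$. Then $z\in N$.
\end{prop}
\begin{proof}
By (a), there is a function $f:V\to S^m$, not necessarily equivariant, with $\delta f=z$. Adding an additive function, we may assume that $f(v_i)=0$ for all $i$. Put $g(v):=\nabla_vf(v)$.

For $p\in S^m$ we have $Sq^{m-1}p=\sum x_i(\nabla_ip)^2$, and so $\nabla_vSq^{m-1}p=(\nabla_vp)^2$. By hypothesis $Sq^{m-1}f=a+\alpha$, with $a\in C_2'$ and $\alpha$ additive. Hence $g(v)^2=\nabla_v\alpha(v)$. This is a polynomial function of degree at most two in the coordinates of $v$, so the same is true of $g(v)$. As $g(0)=g(v_i)=0$, we obtain
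$$g(v)=\sum_{i<j}b_{ij}\,x_i(v)x_j(v),\qquad b_{ij}=(\nabla_i+\nabla_j)\,z(v_i,v_j).$$

The second hypothesis gives $\nabla_ib_{ij}=\nabla_jb_{ij}=0$. The identity $\nabla_vg(v)=0$ at $v=v_i+v_j+v_k$ then gives $\nabla_kb_{ij}+\nabla_jb_{ik}+\nabla_ib_{jk}=0$. So $\sum b_{ij}t_it_j$ is a cycle in the complex of (b), and hence a boundary. In other words $g(v)=\nabla_v\beta(v)$ for some additive $\beta$.

Now $f':=f+\beta$ satisfies $\delta f'=z$ and $\nabla_vf'(v)=0$. By averaging, an even power of $q_0$ multiplies $z$ into $N$. Lemma \ref{Torsion} completes the proof.
\end{proof}

We record the case $n=2$. Here $Z=C_3=\bF_2[w_2,w_3]$ and $C_2'=\bF_2[u,\pi^2]$, where $u$ is a root of $T^3+w_2T+w_3$ and $\pi=u^2+w_2$. The map $\delta$ sums over the three roots. Over $\bF_2[w_2^2,w_3^2]$ the ring $C_2'$ is spanned by $1,u,\dots,u^5$, and these have images $1,0,0,w_3,0,w_2w_3$. Thus
\begin{equation}\label{RankTwo}
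N=\bF_2[w_2^2,w_3^2]\{1,\,w_3,\,w_2w_3\},\qquad Z=N\oplus w_2\,\bF_2[w_2^2,w_3^2].
\end{equation}

\section{Mod 2 homology of $\OM{3}$}\label{Three}

\begin{proof}[Proof of Theorem \ref{ThmA}]
The polynomial generators of $H_*(Q_0(S^0))$ are counted by $\sum_{n\geq1}t^{2^n-1}d_n(t)$. The map $\Ver$ is onto, since $\Ver\,Q^{2j}=Q^j\,\Ver$, so the cohomology is polynomial with the same count. The space $Q_0(S^0)$ is the product of $\mathbb{RP}^\infty$ and its universal cover. The Eilenberg--Moore spectral sequence for the loop space of that cover is an exterior algebra on classes of filtration $-1$, so it collapses. Hence $H_*(\Omega_0Q(S^0))$ has size $\sum_{n\geq1}t^{2^n-2}d_n(t)-1$. By Theorem \ref{Galatius}, the Hopf subalgebra
$$H_*(\OM{2})\subset H_*(Q_0(BSO_{2+}))$$
has size $\nu(t)$.

This subalgebra contains the image of $\trf_{3*}$. As a filtered morphism in an abelian category, $\trf_{3*}$ has a spectral sequence, and the size of its image is the total rank of all the differentials. By Proposition \ref{Formula} and Corollary \ref{Series}, the first differential already has rank $\nu(t)$. So $\partial_*$ is onto, and all later differentials vanish.

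Exactness now follows from Section \ref{EM}. The sequence splits as algebras because $H_*(\OM{2})$ is polynomial.
\end{proof}

The proof shows that $\gr^sH_*(\OM{3})$ is dual to the positive-degree part of $C_3/N$, for $n=s+2$. So $H_*(\OM{3})$ is polynomial of size $e_3(t)-\nu(t)$. Together with (H2), this gives the first two rows of the table.

In particular $\pi_1\MT{3}\otimes\bF_2\cong\bF_2$. This group has rank one, and it sits in an exact sequence
$$\bZ=\pi_2\MT{2}\lra\pi_1\MT{3}\lra\pi_1\Sigma^\infty BSO_{3+}=\bZ/2.$$
So it is $\bZ$, and $\OM{3}\simeq S^1\times B$ as spaces. As $\pi_1Q_0(BSO_{4+})$ is finite, $\partial$ lifts to $B$. We obtain a fibration of connected infinite loop spaces
\begin{equation}\label{Fibration}
F:=\OM{4}\overset{\omega}\lra E:=Q_0(BSO_{4+})\overset{\partial}\lra B.
\end{equation}
Let $K$ and $M$ be as in Section \ref{EM}. Let $R$ be the Hopf cokernel of $\partial_*$, which is the dual of $K$.

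\begin{prop}\label{Cokernel}
The space $L_s:=\gr^sR$ is dual to the part of $Z/N$ in degrees at least $2$, for $n=s+2$. So $R$ has size $\zeta(t)-\nu(t)-t$.

The algebra $M$ is polynomial of size $r(t)$, and it injects into $H^*(F)$. If $c'\in M$ satisfies $c'^2\in\kappa(H^*(BSO_4))$, then $c'\in\kappa(H^*(BSO_4))$.
\end{prop}
\begin{proof}
Consider the spectral sequence of the filtered morphism $\partial_*:H_*(E)\to H_*(\OM{3})$. After the first differential, the indecomposables of the source are dual to $C_4/\delta C_3$, and those of the target are dual to $Z/N$. By Corollary \ref{Squares}, $\Ver$ is onto on the former and zero on the latter. The later differentials are maps of Hopf algebras, so they commute with $\Ver$. By (H3) they all vanish.

Replacing $\OM{3}$ by $B$ removes a single class, of degree one. This gives the description of $L_s$, and the sizes follow from Corollary \ref{Series}.

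Dually, $M$ has an increasing filtration $M_0\subset M_1\subset\cdots$ by Hopf subalgebras. The primitives of $M_s\hcoker M_{s-1}$ are the positive-degree part of $C_4/\delta C_3$, for $n=s+3$. In particular $PM_0=\kappa(H^*(BSO_4))$. By Corollary \ref{Squares} each of these quotients is polynomial. So $M$ and $M\hcoker M_0$ are polynomial, and Lemma \ref{Edge} applies.

Finally, suppose that $c'^2\in PM_0$. Then $c'$ is primitive, because $M\otimes M$ has no nilpotents. Its image in $M\hcoker M_0$ has square zero, so is zero. Hence $c'\in PM_0$.
\end{proof}

\section{The homology of $\OM{4}$}\label{Four}

It remains to analyse the Eilenberg--Moore spectral sequence of \eqref{Fibration}. We begin with the classes dual to $L_0$. By \eqref{RankTwo}, these are the $\kappa(w_3c\,\tau)\in H^*(B)$ with $c\in w_2\bF_2[w_2^2,w_3^2]$. They are primitive and killed by $\partial^*$, so they lie in $K$.

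\subsection{A group action on $\CP^2$}
The ring $H^*(BSO_4)$ contains the Dickson algebra $D=\bF_2[q_0,q_1,q_2]$ of $W_4$. Modulo $w_4$ we have $q_0=0$, $q_1=w_3^2$ and $q_2=w_2^2$.

\begin{lem}\label{Plane}
Let $0\neq h\in\bF_2[q_1,q_2]$ be homogeneous, and let $c\in H^{|h|+1}(BSO_4)$. Then $\kappa((w_2w_3h+w_4c)\tau)\in H^*(F)$ is not nilpotent.
\end{lem}
\begin{proof}
Let $V\cong(\bZ/2)^3$ act on $\CP^2$ by changing the signs of the coordinates and by complex conjugation. This action preserves the orientation. We evaluate the class on the associated bundle over $BV$.

Let $u\in V^*$ be the character which detects conjugation. Let $a_1,a_2,a_3$ be the non-trivial characters of the sign changes, and put $A_i:=a_i(a_i+u)$, so that $A_1+A_2+A_3=0$. There are three fixed points. With $\{i,j,k\}=\{1,2,3\}$, the characters at the $i$th fixed point are $a_j$, $a_j+u$, $a_k$ and $a_k+u$. So at that point
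$$w_2=u^2+A_i,\qquad w_3=uA_i,\qquad w_4=A_jA_k.$$
Each isotropy representation is an isomorphism $V\cong W_4$, so elements of $D$ take the same value at all three points.

Let $\Sigma:H^*(BSO_4)\to S$ be the sum over the fixed points, which is a $D$-linear map. By the localisation formula \cite{KS}, the fibre integral of $w_2w_3h+w_4c$ is
$$h\sum_i\frac{uA_i(u^2+A_i)}{A_jA_k}+\Sigma(c)=uh+\Sigma(c).$$
Here we used $\sum A_i^2=0$ and $\sum A_i^3=A_1A_2A_3$.

The image of $\Sigma$ is invariant under the stabiliser of $u$. This ring of invariants is $C_3(V)$, and comparing Poincar\'e series shows that it is the free $D$-module on $1,u,\dots,u^6$. Similarly, $H^*(BSO_4)$ has a $D$-basis in degrees $0,2,3,4,5,6,8$. The coefficient of $u$ in the image of a basis element lies in $D$, in degree $-1,1,2,3,4,5$ or $7$. The generators of $D$ have degrees $4,6,7$, so only the basis elements of degrees 5 and 8 can contribute. The first of these is $w_2w_3$, and $\Sigma(w_2w_3)=0$. The second contributes a multiple of $q_0$.

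So the coefficient of $u$ in $\Sigma(c)$ is divisible by $q_0$, while $h$ is not. Thus $uh+\Sigma(c)$ is a non-zero element of the polynomial ring $S$.
\end{proof}

\begin{prop}\label{LengthZero}
Let $0\neq f\in\bF_2[w_2,w_3]$ be homogeneous, and put $z:=\kappa(w_3\cdot w_2f^2\,\tau)\in K$. Then no representative of $\sigma^*z$ in $H^*(F)$ has square zero.
\end{prop}
\begin{proof}
We first establish an identity in $H^*(\MT{3})$. In Laurent series in $T^{-1}$ we have
$$\sum_iSq^i(w_2^b\tau)\,T^{2b-3-i}=\frac{(w_2T^2+w_3T+w_2^2)^b}{T^3+w_2T+w_3}\,\tau.$$
At a root $u$ of the denominator, the derivative of the denominator is $\pi=u^2+w_2$, the numerator is $\pi^{2b}$, and $u\pi=w_3$. Multiplying by $T^{a+1}$ and summing residues gives
\begin{equation}\label{Residue}
Sq^{2b-1+a}(w_2^b\tau)=w_3\,\delta(u^a\pi^{2b-2})\,\tau\qquad(a\geq0,\ b\geq1).
\end{equation}
So $w_3N\tau$ is spanned by classes $Sq^i(w_2^b\tau)$ with $i\geq2b-1$.

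Choose $h\in\bF_2[q_1,q_2]$ with $h\equiv f^2$ modulo $w_4$, and put $y:=w_2w_3h\,\tau\in H^*(\MT{4})$. By naturality of the cohomology suspension, $\kappa(y)$ represents $\sigma^*z$. Modulo $w_4$ the class $w_3\tau$ is fixed by $Sq$, so
$$Sq^{|y|}y\equiv w_3\,Sq^{|y|}(w_2f^2)\,\tau=w_3\cdot w_3f^4\,\tau.$$
Now $w_3f^4\in N$ by \eqref{RankTwo}. So by \eqref{Residue}, $Sq^{|y|}y$ is the sum of a class $w_4c_1\tau$ and of classes $Sq^i(w_2^b\tau)$ with $i>|w_2^b\tau|$. The latter are killed by $\kappa$. Hence $\kappa(y)^2=\omega^*\kappa(c_1)$.

Suppose that $\kappa(y)+\omega^*c'$ has square zero, where $c'\in M$. Since $M$ injects into $H^*(F)$, we have $c'^2=\kappa(c_1)$ in $M$. By Proposition \ref{Cokernel}, $c'=\kappa(c)$ for some $c\in H^*(BSO_4)$. Then $\kappa((w_2w_3h+w_4c)\tau)$ has square zero, which contradicts Lemma \ref{Plane}.
\end{proof}

\subsection{Collapse of the spectral sequence}

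\begin{prop}\label{Exterior}
The algebra $K$ is exterior. If $z\in QK$ is non-zero, then no representative of $\sigma^*z$ has square zero; in particular $\sigma^*z\neq0$.
\end{prop}
\begin{proof}
Let $\cT\subset R$ be the image under $\sigma_*$ of $\ker(\omega_*)\cap\Ver(H_*(F))$. It consists of primitives, as $\sigma^*$ kills decomposables. It is closed under the $Q^j$, as these commute with $\omega_*$ and $\sigma_*$, and $Q^j\,\Ver=\Ver\,Q^{2j}$. The annihilator of $\ker(\omega_*)\cap\Ver(H_*(F))$ is the sum of $\operatorname{im}(\omega^*)$ and the classes of square zero. So the annihilator of $\cT$ in $QK$ is
$$\cT^\perp=\{z\in QK\mid\text{some representative of }\sigma^*z\text{ has square zero}\}.$$

Let $\cT_s\subset L_s$ be the image of $\cT\cap R^{(s)}$. We show in three steps that $\cT_s=L_s$.

\emph{Step 1: $\cT_s$ contains $Q^IL_0$ for all $I$ of length $s$.} By Proposition \ref{LengthZero}, no non-zero class dual to $L_0$ lies in $\cT^\perp$. So $\cT_0=L_0$. Lemma \ref{Filtration} gives $Q^j\cT_s\subset\cT_{s+1}$, and the claim follows.

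\emph{Step 2: $\cT_s$ contains $Sq_*^{m-1}\xi$ for each $\xi\in L_s$ of degree $2m-1$.} Let $z\in\cT^\perp$ have degree $m$. Then $\sigma^*(Sq^{m-1}z)$ is represented by the square of any representative of $\sigma^*z$, so it vanishes. By Lemma \ref{Odd}, $Sq^{m-1}z=0$ in $QK$. Dually, $Sq_*^{m-1}$ maps $P_{2m-1}R$ into $\cT$.

A primitive of $R^{(s)}$ with zero image in $L_s$ lies in $R^{(s+1)}$, because an exterior Hopf algebra has no non-zero decomposable primitives. So the associated graded of $PR$ embeds in $\bigoplus_sL_s$. In odd degrees the two have the same dimension, by (H1) applied to $K$. Hence $\xi$ lifts to a primitive of $R^{(s)}$. Applying $Sq_*^{m-1}$ to this lift proves the claim.

\emph{Step 3: $\cT_s=L_s$.} Put $n=s+2$, and let $z\in Z$ be a class of degree $m\geq2$ which annihilates $\cT_s$. By Step 2, $Sq^{m-1}z\in N$. Write $N_0\subset H^*(BSO_3)$ for the module $N$ of \eqref{RankTwo}, so that $L_0$ is its annihilator. By Step 1 and Section \ref{Length}, the value of $z$ on the standard frame annihilates $H_*(BV_s)\otimes L_0$. It therefore lies in $H^*(BV_s)\otimes N_0$.

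Let $v,w$ be a basis of $W_3$, with dual basis $x,y$. The operator $\nabla_v\nabla_w$ is linear over $H^*(BV_s)$ and over the squares. It kills $1$, $w_3=x^2y+xy^2$ and $w_2w_3=x^4y+xy^4$. So $\nabla_v\nabla_wz(v,w)=0$, and by equivariance the same holds on every plane. Proposition \ref{Detect} now gives $z\in N$, as required.

In each degree we have shown that
$$\sum_s\dim L_s\leq\dim\cT\leq\dim PR=\dim QK\leq\sum_s\dim L_s,$$
where the last inequality is (H1). So all of these are equalities. It follows that $\cT^\perp=0$, and that $K$ is exterior by (H1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
As $K$ is exterior, $R$ is primitively generated. The spectral sequence of \eqref{Fibration} has
$$E_2=M\otimes\Gamma[\sigma QK],$$
where $\Gamma$ denotes a divided power algebra and $\sigma QK$ is a copy of $QK$ in filtration $-1$. The primitives of $E_2$ are $PM\oplus\sigma QK$.

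Suppose that some differential is non-zero. On the first page where this happens, a non-zero value of least degree is primitive. So it lies in $PM$ or in $\sigma QK$. The first is excluded by Proposition \ref{Cokernel}, and the second by Proposition \ref{Exterior}. Hence the spectral sequence collapses.

Dualising, $H_*(F)$ has a multiplicative filtration whose associated graded is the tensor product of two algebras. One is the Hopf kernel of $\partial_*$, and the other is a polynomial algebra on the desuspension of $PR$. The first is polynomial, being a Hopf subalgebra of $H_*(E)$. So $H_*(F)$ is polynomial.

Since $M$ injects into $H^*(F)$, the image of $\omega_*$ is the Hopf kernel of $\partial_*$. The Hopf kernel $J$ of $\omega_*$ is polynomial, and comparing Poincar\'e series gives the degrees of its generators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
We have just seen that $H_*(F)$ is polynomial. By Proposition \ref{Cokernel} and (H2), the image of $\omega_*$ contributes $r(t)-r(t^2)$ to the count of generators. The algebra $J$ contributes $t^{-1}(\zeta(t)-\nu(t)-t)$.

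Let $x\in H^*(F)$ be primitive, with $x^2=0$. Its leading term in $E_\infty=E_2$ is primitive. So either $x\in M$, or $x$ represents $\sigma^*z$ for some non-zero $z\in QK$. The second case is excluded by Proposition \ref{Exterior}. In the first case $x=0$, as $M$ is polynomial. Hence $H^*(F)$ is polynomial. It has the same Poincar\'e series as $H_*(F)$, and therefore the same number of generators in each degree.
\end{proof}

The last two rows of the table come from the expansions
\begin{align*}
\nu(t)&=t^2+t^3+3t^4+t^5+3t^6+2t^7+6t^8+3t^9+\cdots,\\
\zeta(t)&=t+3t^2+2t^3+5t^4+3t^5+6t^6+4t^7+10t^8+5t^9+\cdots,\\
r(t)&=t+3t^2+2t^3+6t^4+3t^5+7t^6+5t^7+13t^8+\cdots.
\end{align*}

\end{document}
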